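\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\proj}{\mathbf P}
\newcommand{\oh}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Mbar}{\overline M}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\KDiv}{KDiv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Branch divisors of stable maps in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\setcounter{section}{-1}

\section{\bf Introduction}

Suppose $f:X\to Y$ is a finite, flat, generically \'etale cover of a nonsingular variety. The determinant of the trace form on $f_*\oh_X$ cuts out an effective divisor $\br(f)$ on $Y$, the branch divisor, whose formation commutes with base change. Covers degenerate, however, to maps which are neither finite nor flat. When $Y$ is a nonsingular complex projective curve, Fantechi and Pandharipande \cite{FaP} proved that the branch divisor nevertheless extends to a morphism
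\begin{equation}\label{curves}
\gamma:\Mbar_g(Y,d)\to \Sym^r(Y),\qquad r=2g-2-d(2g(Y)-2),
\end{equation}
on the stack of stable maps. Our main result is the construction of $\gamma$ in every dimension.

Stable maps with higher dimensional source were introduced by Alexeev \cite{Al} for surfaces and by Dervan and Ross \cite{DR} in general. Two obstacles arise in extending (\ref{curves}) to them. First, a Cartier divisor is defined in \cite{FaP} in any dimension, but only for local complete intersections, while stable varieties need not even be Cohen--Macaulay. Second, that divisor is shown to be effective only for stable maps of curves. Over a nonreduced base, effectivity cannot be tested on fibers.

We will work with a projective morphism $f:X\to Y$ over an arbitrary noetherian scheme $S$, subject to three conditions:
\begin{enumerate}
\item[(i)] $X$ is flat over $S$, with reduced geometric fibers of dimension at most $n$.
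\item[(ii)] $Y$ is smooth over $S$ of relative dimension $n$.
\item[(iii)] Each $f_s:X_s\to Y_s$ is \'etale over the generic points of $Y_s$.
\end{enumerate}
The last condition is automatic in characteristic 0. The trace form gives a rational section of $(\det Rf_*\oh_X)^{-2}$, and hence a relative Cartier divisor $\br(f)$. It agrees with the divisor of \cite{FaP} whenever the latter is defined.

A single kind of degeneration obstructs effectivity. Consider the fiber of $f_s$ over the geometric generic point of a prime divisor of $Y_s$. A connected component $Z$ of this fiber is a {\em detached curve} if it meets no irreducible component of $X_s$ which dominates a component of $Y_s$. We call $Z$ {\em rational} if $H^1(Z,\oh_Z)=0$. Section \ref{branch} establishes the following criterion (Theorem \ref{crit}).
\begin{quote}
{\em If no $f_s$ has a rational detached curve, then $\br(f)$ is effective. Conversely, a map with a rational detached curve has, \'etale locally on the target, a flat deformation whose branch divisor is not effective.}
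\end{quote}
For $n=1$, it follows that (\ref{curves}) requires neither nodes nor stability: reduced connected curves suffice. For $n\geq 2$, connectedness is not enough. Take a point $p$ on a line $\ell\subset\proj^2$, and glue $\ell\times\proj^1$ to $\mathrm{Bl}_p\proj^2$ by identifying $\{p\}\times \proj^1$ with the exceptional curve. The resulting connected surface maps to $\proj^2$ with branch divisor $-2\ell$.

In Section \ref{stable}, we show that stability excludes rational detached curves. We also allow the target to be singular. Let $Y$ be a normal projective variety of dimension $n$ in characteristic 0, and let $\Mbar(Y)$ be the stack of stable maps to $Y$ with $n$-dimensional source. The branch divisor defines a morphism
\begin{equation}\label{main}
\gamma:\Mbar(Y)\to\KDiv(Y)
\end{equation}
to Koll\'ar's moduli space of K-flat divisors (Theorem \ref{morph}). For nonsingular $Y$, the target of (\ref{main}) is the Hilbert scheme of divisors. For stable maps from pairs $(X,\Delta)$, the same holds with $m\br(f)+f_*(m\Delta)$ in place of $\br(f)$, where $m(K_X+\Delta)$ is Cartier. The target may vary in a family. Positive and mixed characteristic are allowed as long as (iii) holds, and we show that (iii) cannot be dropped.

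Targets of larger dimension are treated in Section \ref{hurwitz}. For stable maps with $n$-dimensional source to $\proj^N$, we obtain a morphism to the linear system
$$|\oh_G(r)|,\qquad r=(n+1)H^n+K_X\cdot H^{n-1},$$
on the Grassmannian $G$ of linear subspaces of codimension $n$ (Theorem \ref{hurform}). Here $H=f^*\oh(1)$. On normal embedded varieties, this morphism is given by the Hurwitz form of Sturmfels \cite{St}.

Variants of (\ref{curves}) have been constructed for relative stable maps \cite{GV}, for the ELSV compactification \cite{Dud}, and for maps with divisible ramification \cite{Le}. All of these concern curves, and we know of no earlier effectivity theorem for families of non-finite maps with $n\geq2$. Limits of Hurwitz forms in reduced one-parameter degenerations of embedded varieties are studied in \cite[\S4]{St}. The divisor of a torsion complex is taken from \cite{Mu}, \cite{KM}, and \cite{FaP}. Lemma \ref{norm} adapts to non-flat maps a familiar property of the norm and the Deligne pairing \cite{De}, \cite{Duc}. The practice of working away from codimension 2 and testing by finite projections is Koll\'ar's \cite{Ko1}.

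We do not treat non-normal targets or nonreduced source fibers. For the latter the criterion is false as stated: a line with an embedded point of length 1 at the origin maps to $\mathbf A^1$ with branch divisor $-2[0]$.

\section{\bf Determinants}\label{det}

\subsection{Relative divisors}\label{reldiv}
All schemes are noetherian, and $n\geq 1$. An open subset of an $S$-scheme is {\em big} if its complement has codimension at least 2 in every fiber. Throughout Section \ref{det}, $Y$ is smooth over $S$ of relative dimension $n$, and $U\subset Y$ is an open set which is dense in every fiber.

By flatness, $U$ contains the associated points of $Y$, and continues to do so after any base change $S'\to S$. A trivialization $\sigma$ over $U$ of a line bundle on $Y$ therefore defines a Cartier divisor $\dv(\sigma)$ which can be pulled back to any $S'$. Such divisors are called {\em relative}. The divisor is effective exactly when $\sigma$ extends to a section over $Y$. In that case it is a closed subscheme, flat over $S$.

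A point $y\in Y_s$ is {\em divisorial} if it has codimension 1 in $Y_s$. For such a point, let $\mm\subset\oh_{S,s}$ be the maximal ideal, and put
$$R=\oh^{sh}_{Y,y},\qquad R_0=R/\mm R,\qquad \KK=R_{\mm R}.$$
Then $R_0$ is a strictly henselian discrete valuation ring. Let $k_0$ be its residue field. Elements of $R\setminus \mm R$ are not zero divisors, by flatness, so $R\subset\KK$. As $\Spec\KK$ maps into $U$, a relative divisor has a {\em germ} at $y$ in the group $\KK^*/R^*$, which we write additively. A germ is {\em effective} if it is represented by an element of $R$.

\begin{lm}\label{hartogs}
If the germs of $\dv(\sigma)$ at all divisorial points of $Y_s$ are effective, then $\dv(\sigma)$ is effective in a neighborhood of $Y_s$. Moreover, sections of a line bundle on $Y$ extend uniquely from big open sets.
\end{lm}

\begin{proof}
Let $T$ be the complement of the largest open set to which $\sigma$ extends. At a divisorial point $y\in Y_s$, write $\sigma=a/b$ with $a,b\in\oh_{Y,y}$ and $b\notin\mm\oh_{Y,y}$. By faithful flatness, $a\in bR$ implies $a\in b\oh_{Y,y}$. Hence $T_s$ has codimension at least 2 in $Y_s$. At any point of $T_s$, the ideal of $T$ then contains a regular sequence of length 2 on $Y_s$. By flatness, the sequence is regular on $Y$. So sections extend across $T$ near that point, and $T_s$ must be empty. The same depth argument proves the second claim.
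\end{proof}

\subsection{Perfect complexes}
A perfect complex $F$ on $Y$ has a determinant line bundle \cite{KM}. If $F$ is acyclic on $U$, then $\det F$ is canonically trivial over $U$, and we obtain a relative divisor $\dv(F)$. The divisor is additive in distinguished triangles and commutes with base change. For a square matrix $a$, viewed as a complex in degrees $-1,0$, it is the divisor of $\det a$. See \cite{KM} or \cite[\S1]{FaP}. The same notation will be used for perfect complexes over $R$ which are acyclic over $\KK$.

\begin{lm}\label{amp}
Let $F$ be a perfect complex over $R$, and let $F_0=F\otimes^L_RR_0$.
\begin{enumerate}
\item[(a)] If $H^j(F_0)=0$ for $j\neq0,1$ and $H^0(F_0)$ is torsion free, then $F$ is represented by a complex of finite free modules in degrees $0,1$.
\item[(b)] If the cohomology of $F_0$ has finite length and lies in a single degree $i$, then $F$ is acyclic over $\KK$, and $(-1)^i\dv(F)$ is effective.
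\end{enumerate}
\end{lm}

\begin{proof}
Represent $F$ by a minimal free complex. Since $R_0$ is a discrete valuation ring, the term in degree $j$ has rank
$$\dim H^j(F_0)\otimes k_0+\dim\Tor_1^{R_0}(H^{j+1}(F_0),k_0).$$
Part (a) follows. In case (b), only degrees $i-1$ and $i$ occur. The differential is invertible over the fraction field of $R_0$, which is the residue field of $\KK$. It is thus a square matrix over $R$ whose determinant is a unit in $\KK$.
\end{proof}

\subsection{Norms}\label{norms}
Let $X$ be flat over $S$ with fibers of dimension at most $n$, and let $h:X\to Y$ be a projective $S$-morphism. By the fiber criterion for flatness, we may shrink $U$ so that $h$ is finite and flat over $U$. The degree $d\geq 0$ of $h$ is locally constant on $Y$.

The morphism $h$ is the composite of the regular immersion $X\to X\times_SY$ and a flat projection, so it has finite Tor-dimension. Hence $Rh_*$ preserves perfect complexes \cite[III.4.8]{SGA6}. Since $X$ and $Y$ are flat over $S$, the functor $Rh_*$ also commutes with derived base change on $S$. For a line bundle $M$ on $X$, put
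$$\Nm_h(M)=\det Rh_*M\otimes(\det Rh_*\oh_X)^{-1}.$$
Over $U$, this is the usual norm. If $X$ is Gorenstein of pure relative dimension $n$ over $S$, Grothendieck duality \cite{Ha} gives
\begin{equation}\label{duality}
Rh_*\omega_{X/S}\cong (Rh_*\oh_X)^\vee\otimes\omega_{Y/S}.
\end{equation}
Taking determinants,
\begin{equation}\label{normomega}
\Nm_h(\omega_{X/S})\cong(\det Rh_*\oh_X)^{-2}\otimes\omega_{Y/S}^{d}.
\end{equation}

Fix a divisorial point $y$. The closed fiber of $X_R=X\times_Y\Spec R$ has dimension at most 1. As $R$ is henselian, the connected components of $X_R$ correspond to those of its closed fiber. Let $W$ be a connected component, and let $W_0$ and $W_\KK$ be its base changes to $R_0$ and $\KK$. The scheme $W_0$ is connected, and $W_\KK$ is finite and flat over $\KK$, possibly empty. For a line bundle $M$ on $W$,
\begin{equation}\label{bc}
R\Gamma(W,M)\otimes^L_RR_0=R\Gamma(W_0,M|_{W_0}),
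\end{equation}
and this complex has cohomology only in degrees 0 and 1.

As $W_\KK$ is semilocal, $M$ has a trivialization $t$ over $W_\KK$. The determinant of $t:\Gamma(W_\KK,\oh)\to\Gamma(W_\KK,M)$ trivializes $\det R\Gamma(W,M)\otimes\det R\Gamma(W,\oh)^{-1}$ over $\KK$. Denote the resulting germ by $\|M,t\|$. If $W_\KK$ is empty, then
$$\|M,t\|=\dv R\Gamma(W,M)-\dv R\Gamma(W,\oh).$$

\begin{lm}\label{norm}
We have $\|M\otimes M',t\otimes t'\|=\|M,t\|+\|M',t'\|$. Consequently, for line bundles on $X$, the canonical isomorphism
$$\Nm_h(M\otimes M')\cong\Nm_h(M)\otimes\Nm_h(M')$$
over $U$ extends to an isomorphism over $Y$.
\end{lm}

\begin{proof}
The pairs $(M',t')$ for which the equation holds for all $(M,t)$ form a group under tensor product. The group contains $(\oh,u)$ for every unit $u$ on $W_\KK$, because determinants are multiplicative.

Let $D\subset W$ be the zero scheme of a section of a line bundle which vanishes at no associated point of $W_0$. Then $D$ is a Cartier divisor, $D$ is finite over $R$, and $D_\KK$ is empty. Line bundles on the semilocal scheme $D$ are trivial, so there is an exact sequence
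$$0\to M\to M(D)\to\oh_D\to0.$$
Therefore $\|M(D),t\|-\|M,t\|=\dv R\Gamma(\oh_D)$ for all $(M,t)$, and the group contains $(\oh(D),1)$.

Since $W$ is projective over $R$ and $k_0$ is infinite, every line bundle on $W$ has the form $\oh(D_1-D_2)$ for two such divisors. The group thus contains all pairs.

Summing over $W$, we find that the canonical isomorphism has germ zero at every divisorial point. Lemma \ref{hartogs} extends both it and its inverse.
\end{proof}

\section{\bf Branch divisors}\label{branch}

\subsection{The construction}
For the whole of Section \ref{branch}, $f:X\to Y$ is a projective $S$-morphism satisfying (i--iii). The generic fibers of $f_s$ are finite and reduced by (i). Condition (iii) is therefore automatic if every residue characteristic of $S$ is 0 or exceeds the degree $d$.

By (iii) and the fiber criterion, $f$ is finite \'etale over an open set $U\subset Y$ which is dense in every fiber. Let
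$$E=Rf_*\oh_X,\qquad\lambda=\det E.$$
Over $U$, the complex $E$ is a vector bundle with a nondegenerate trace form. The determinant of the form is a trivialization $\delta$ of $\lambda^{-2}|_U$.

\medskip\noindent{\bf Definition.} The {\em branch divisor} of $f$ is $\br(f)=\dv(\delta)$.
\medskip

Both $\lambda$ and $\delta$ commute with arbitrary base change on $S$ and with \'etale base change on $Y$. The same is then true of $\br(f)$.

\begin{pr}\label{compare}
If $S$ is a complex scheme and $X$ is a local complete intersection of relative dimension $n$ over $S$, then $\br(f)$ is the divisor constructed in \cite{FaP}.
\end{pr}

\begin{proof}
That divisor is $\dv Rf_*[f^*\omega_{Y/S}\to\omega_{X/S}]$. It is unchanged when the complex is tensored with $\omega_{Y/S}^{-1}$. By (\ref{duality}), the twisted complex is the cone of a map $E\to E^\vee$. For a finite \'etale morphism, the trace map of duality theory is the ordinary trace. So over $U$ the map $E\to E^\vee$ is the trace form, and its determinant is $\delta$, up to sign.
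\end{proof}

Over a field, $\br(f)$ can be read from the normalization $\nu:\tilde X\to X$. Assume $X$ has pure dimension $n$. Let $X_i$ be the components of $\tilde X$ which dominate a component of $Y$. The maps $f_i:X_i\to Y$ are finite and flat in codimension 1 on $Y$, so $\br(f_i)$ is the classical discriminant divisor. Let $X'_j$ be the components whose images are prime divisors $\Gamma_j$. Let $\chi_j$ be the Euler characteristic over $k(\Gamma_j)$ of the structure sheaf of the generic fiber of $X'_j\to\Gamma_j$. Finally, let $\Sigma$ be the $(n-1)$-cycle of the sheaf $\nu_*\oh_{\tilde X}/\oh_X$.

\begin{pr}\label{points}
$\br(f)=\sum_i\br(f_i)-2\sum_j\chi_j\,\Gamma_j+2f_*\Sigma$.
\end{pr}

\begin{proof}
We work over the discrete valuation ring $\oh_{Y,y}$, where the divisor of a torsion complex is the alternating sum of the lengths of its cohomology. The sequence
$$0\to\oh_X\to\nu_*\oh_{\tilde X}\to\nu_*\oh_{\tilde X}/\oh_X\to0$$
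gives $\br(f)=\br(f\circ\nu)+2f_*\Sigma$. The branch divisor is additive for disjoint unions, and $X'_j$ contributes $-2\dv Rf_*\oh_{X'_j}=-2\chi_j\Gamma_j$.
\end{proof}

For nodal curves, Proposition \ref{points} is the formula of \cite{FaP} for $\gamma$ on the boundary.

\subsection{Detached curves}
Let $y\in Y_s$ be a divisorial point, and let $W$ be a connected component of $X_R$, as in Section \ref{norms}. The scheme $W_0$ is reduced, since $X_s$ is reduced and $R_0$ is the strict henselization of $\oh_{Y_s,y}$.

We say $W_0$ is a {\em detached curve} of $f_s$ if its generic fiber over $R_0$ is empty, or equivalently if $W_\KK$ is empty. A uniformizer of $R_0$ is then nilpotent on $W_0$, and hence zero. So $Z=W_0$ is a connected component of the fiber of $f$ over $k_0$. It is reduced and projective of dimension at most 1, and it meets no dominating component of $X_s$. This is the notion described in the Introduction. We call $Z$ {\em rational} if $H^1(Z,\oh_Z)=0$. In particular, a detached point counts as rational. By flat base change, a rational detached curve remains one after an extension of $\kappa(s)$, so their absence may be checked on geometric fibers.

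Let $E_W=R\Gamma(W,\oh_W)$, and let $B=\Gamma(W_\KK,\oh)$. The discriminant $\delta_W$ of the finite \'etale $\KK$-algebra $B$ trivializes $(\det E_W)^{-2}$ over $\KK$. The germ of $\br(f)$ at $y$ is
\begin{equation}\label{sum}
\sum_W\dv(\delta_W).
\end{equation}
When $W_0$ is detached, $B=0$ and $\dv(\delta_W)=-2\dv(E_W)$.

\subsection{Effectivity}
The terms of (\ref{sum}) are treated separately in the next two lemmas.

\begin{lm}\label{attached}
If $W_0$ is not detached, then $\dv(\delta_W)$ is effective.
\end{lm}

\begin{proof}
The finite $R_0$-algebra $H^0(W_0,\oh)$ is reduced. It is local, since $W_0$ is connected and $R_0$ is henselian. Its torsion submodule is an ideal of finite length, and is a proper ideal because the generic fiber is nonempty. Such an ideal is nilpotent, and hence zero. By (\ref{bc}) and Lemma \ref{amp}(a),
$$E_W\cong[F^0\stackrel{a}{\to}F^1]$$
with $F^0$ and $F^1$ free. Over $\KK$, the map $a$ is surjective with kernel $B$.

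The cup product $\mu:E_W\otimes^LE_W\to E_W$ is adjoint to a map $E_W\to R\mathrm{Hom}(E_W,E_W)$. As $E_W$ is perfect, we may compose with the trace $R\mathrm{Hom}(E_W,E_W)\to R$ to obtain $\tau:E_W\to R$. The composite
$$\tau\circ\mu:E_W\otimes^LE_W\to R$$
is a morphism in the derived category whose source is a bounded free complex. It is therefore represented by a chain map. The degree 0 part of the chain map is a bilinear form $q:F^0\otimes F^0\to R$. All these maps commute with localization, so the restriction of $q\otimes \KK$ to $B$ is the trace form of $B$.

Now consider the bilinear form on $F^0\oplus(F^1)^\vee$ with matrix
$$\begin{pmatrix}q&a^t\\a&0\end{pmatrix}.$$
Its determinant is an element of
$$(\det F^0)^{-2}\otimes(\det F^1)^2=(\det E_W)^{-2}.$$
After choosing a splitting $F^0\otimes\KK=B\oplus(F^1\otimes \KK)$, the matrix becomes
$$\begin{pmatrix}q|_B&*&0\\ *&*&1\\0&1&0\end{pmatrix}.$$
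The determinant is thus $\pm\det(q|_B)=\pm\delta_W$. Hence $\delta_W$ is defined over $R$.
\end{proof}

\begin{lm}\label{detached}
If $Z=W_0$ is detached and not rational, then $\dv(\delta_W)$ is effective.
\end{lm}

\begin{proof}
The field $k'=H^0(Z,\oh_Z)$ is finite over $k_0$, so it is separably closed. The group scheme $\Pic^0_{Z/k'}$ is smooth of dimension $h^1(\oh_Z)>0$, and its $k'$-points are represented by line bundles \cite[\S\S8.1--8.4]{BLR}. Hence $Z$ carries a nontrivial line bundle $M_0$ of degree 0 on every irreducible component. Since $Z$ is reduced and connected, a nonzero section of $M_0^{\pm1}$ would vanish nowhere. Therefore
$$H^0(Z,M_0)=H^0(Z,M_0^{-1})=0.$$

For a proper scheme over a henselian local ring with closed fiber of dimension at most 1, every line bundle on the closed fiber lifts \cite[21.9.12]{EGA}. Let $M$ be a lift of $M_0$ to $W$. By (\ref{bc}) and Lemma \ref{amp}(b), both germs $-\dv R\Gamma(W,M^{\pm1})$ are effective. Lemma \ref{norm}, applied to $M$ and $M^{-1}$, shows
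$$-2\dv(E_W)=-\dv R\Gamma(W,M)-\dv R\Gamma(W,M^{-1}).$$
The left side is $\dv(\delta_W)$.
\end{proof}

\subsection{The converse}
A rational detached curve makes a negative contribution to (\ref{sum}). The contribution may be cancelled on a given fiber, but not in all deformations.

\begin{lm}\label{converse}
Let $f_0:X_0\to Y_0$ satisfy (i--iii) over an algebraically closed field $k$, and suppose $f_0$ has a rational detached curve. There exist an \'etale morphism $Y'\to Y_0$ and a flat deformation of $X_0\times_{Y_0}Y'\to Y'$ over some $k[t]/(t^c)$ whose branch divisor is not effective.
\end{lm}

\begin{proof}
Let $Z$ be a rational detached curve over $y$. The decomposition of $X_R$ into connected components is defined over an affine \'etale neighborhood $Y'$ of $y$. Write $X_0\times_{Y_0}Y'=X_1\sqcup X_2$, where $X_2$ corresponds to $Z$. After shrinking $Y'$, we may assume:
\begin{enumerate}
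\item[(1)] $X_2\to Y'$ factors through a smooth prime divisor $\Gamma=\{z=0\}$,
\item[(2)] the derived direct image of $\oh_{X_2}$ is $\oh_\Gamma^{\oplus e}$, with $e\geq1$,
\item[(3)] the branch divisor of $X_1\to Y'$ is $b\,\Gamma$ for an integer $b$.
\end{enumerate}
Let $S=\Spec k[t]/(t^c)$ with $c>|b|$. The divisor $\Gamma_t=\{z=t\}\subset Y'\times S$ is a smooth affine deformation of $\Gamma$, so it is isomorphic to $\Gamma\times S$. Deform $X_1\to Y'$ trivially, and map $X_2\times S$ to $Y'\times S$ through $\Gamma\times S\cong\Gamma_t$. The branch divisor of the deformation has equation $z^b/(z-t)^{2e}$. If $b\leq0$, this has a pole on the closed fiber. If $b>0$ and the equation were regular, then $z^b=t^b$ would vanish on $\Gamma_t$, contrary to $b<c$.
\end{proof}

Formula (\ref{sum}) and Lemmas \ref{hartogs}, \ref{attached}, \ref{detached}, and \ref{converse} together give the criterion.

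\begin{tm}\label{crit}
Let $f$ satisfy (i--iii). If $f_s$ has no rational detached curve, then $\br(f)$ is an effective relative Cartier divisor in a neighborhood of $Y_s$.

For a map $f_0$ satisfying (i--iii) over an algebraically closed field, the following are equivalent:
\begin{enumerate}
\item[(a)] $f_0$ has no rational detached curve.
\item[(b)] After any \'etale base change on the target, every flat infinitesimal deformation of $f_0$ has an effective branch divisor.
\end{enumerate}
\end{tm}

\begin{cor}\label{easy}
The divisor $\br(f)$ is effective in each of the following cases:
\begin{enumerate}
\item[(a)] Every irreducible component of the total space $X$ dominates an irreducible component of $Y$.
\item[(b)] $n=1$, and every geometric fiber of $X$ is connected and not contracted to a point.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), a generic point of $W$ lies over a minimal prime of $R$. Minimal primes consist of zero divisors, so they lie in $\mm R$, and $W_\KK$ is nonempty. In case (b), a detached curve would be a contracted connected component of a geometric fiber. So there are no detached curves in either case.
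\end{proof}

\section{\bf Stable maps}\label{stable}

\subsection{Families}
A {\em stable map} over an algebraically closed field is a morphism $f:X\to Y$ from a projective semi-log-canonical pair $(X,\Delta)$ for which $K_X+\Delta$ is $f$-ample \cite{Al}, \cite{DR}. We take $\Delta$ with rational coefficients. Families of pairs are discussed in \cite{Ko1} and \cite{Ko2}. Only the following properties of a family of stable maps over $S$ will be used.
\begin{enumerate}
\item[(S1)] $X$ is flat and projective over $S$, with reduced geometric fibers of pure dimension $n$.
\item[(S2)] There are an integer $m\geq1$, a line bundle $L$ on $X$, and a big open set $X^\circ\subset X$ such that $X^\circ$ is Gorenstein over $S$, the restriction $D$ of $m\Delta$ to $X^\circ$ is an effective relative Cartier divisor, and
$$L|_{X^\circ}\cong\omega^m_{X^\circ/S}(D).$$
\item[(S3)] $L$ has nonnegative degree on every curve in every geometric fiber of $f$.
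\end{enumerate}
In Sections 3.1--3.3, $Y$ is flat and projective over $S$, with normal connected geometric fibers of dimension $n$, and $f$ satisfies (iii). Section \ref{branch} then applies over the smooth locus of $Y\to S$, which is big.

\begin{lm}\label{adj}
Let $f_0:X_0\to Y_0$ satisfy (i--iii) over a field, with $X_0$ of pure dimension $n$ and Gorenstein in codimension 1. Then every detached curve $Z$ is Gorenstein of pure dimension 1, and $\omega_{X_0}|_Z\cong\omega_Z$. In particular, over the field $k'=H^0(Z,\oh_Z)$,
$$\deg\omega_{X_0}|_Z=2h^1(\oh_Z)-2.$$
\end{lm}

\begin{proof}
The points of $Z$ lie over points of codimension at most 1 in $X_0$. At these points, $f_0^!\oh_{Y_0}$ is the line bundle $\omega_{X_0}\otimes f_0^*\omega_{Y_0}^{-1}$. By flat base change, the relative dualizing complex of $Z\to\Spec R_0$ is therefore isomorphic to $\omega_{X_0}|_Z$. This morphism factors through the closed point $i:\Spec k_0\to\Spec R_0$, and $i^!R_0\cong k_0[-1]$. So the dualizing complex of $Z$ over $k_0$ is $\omega_{X_0}|_Z[1]$. The degree is given by Riemann--Roch.
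\end{proof}

Properties (S2) and (S3) now yield, for each detached curve,
\begin{equation}\label{ineq}
m\,(2h^1(\oh_Z)-2)+\deg D|_Z\geq0.
\end{equation}
If $\Delta=0$, no detached curve is rational. By Theorem \ref{crit}, $\br(f)$ is then effective on the smooth locus of $Y\to S$.

\subsection{The boundary}
When $\Delta\neq0$, rational detached curves are permitted by (\ref{ineq}), and the boundary must be added to $\br(f)$.

Remove from the smooth locus of $Y\to S$ the image of $X\setminus X^\circ$, and then the points over which $D$ is not finite. Both sets meet each fiber in dimension at most $n-2$, so what remains is a big open set $V$. On $V$, the sheaf $f_*\oh_D$ is perfect and vanishes at the generic points of the fibers. Let $f_*D$ denote the relative divisor $\dv(f_*\oh_D)$. It commutes with base change, and on each fiber it is the push-forward of the cycle $m\Delta$.

\begin{lm}\label{pairs}
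The divisor $m\br(f)+f_*D$ is effective on $V$.
\end{lm}

\begin{proof}
By Lemma \ref{hartogs}, it is enough to consider the contribution of a component $W$ at a divisorial point. Since $D$ is flat over $S$, the germ $\dv\Gamma(W,\oh_D)$ is effective by Lemma \ref{amp}(b). By Lemmas \ref{attached} and \ref{detached}, only the case of a rational detached curve $Z=W_0$ remains.

In this case, $E_W\otimes^L_RR_0$ is the field $k'=H^0(Z,\oh_Z)$ in degree 0. By Nakayama's lemma, $E_W$ has no cohomology in positive degrees. So $E_W$ is the finite $R$-algebra $A=\Gamma(W,\oh_W)$, which is local with $A/\mm A=k'$. The germ $\dv(A)$ is effective by Lemma \ref{amp}(b).

The finite $A$-module $\Gamma(W,\oh_D)$ is flat over $\oh_{S,s}$, and its reduction modulo $\mm$ is a vector space over $k'$. By the fiber criterion, it is flat over $A$. It is therefore free of rank $e=\deg D|_Z$. The contribution of $W$ is
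$$-2m\dv(A)+e\dv(A),$$
and $e\geq2m$ by (\ref{ineq}).
\end{proof}

\subsection{Singular targets}
Let $\BB\subset Y$ be the scheme-theoretic closure of the effective divisor on $V$ given by
\begin{equation}\label{defB}
\br(f)\ \ \text{if }\Delta=0,\qquad m\br(f)+f_*D\ \ \text{if }\Delta\neq0.
\end{equation}
By semicontinuity of fiber dimension, every component of $\BB_s$ has dimension at least $n-1$, and so meets $V$. Thus $\BB$ is a {\em relative Mumford divisor} in the sense of \cite[Definition 1]{Ko1}. Such divisors are pulled back by restricting to a big open set on which they are Cartier and then taking the closure. In this sense, $\BB$ commutes with base change.

We recall Koll\'ar's flatness condition \cite[Definition 2]{Ko1}. If $S$ is local with infinite residue field, $\BB$ is {\em K-flat} if $\pi_*\BB$ is a relative Cartier divisor for every finite $S$-morphism $\pi:Y\to\proj^n_S$. In general, the condition is imposed after localizing $S$ and passing to a flat local extension with infinite residue field. K-flat divisors of each degree are represented by a separated $S$-scheme of finite type \cite[Theorem 4]{Ko1}. The union of these schemes is $\KDiv(Y/S)$. For smooth $Y/S$, K-flat divisors are the effective relative Cartier divisors.

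\begin{lm}\label{kflat}
The divisor $\BB$ is K-flat. If $Y$ is smooth over $S$, it is a relative Cartier divisor.
\end{lm}

\begin{proof}
Let $S$ be local with infinite residue field, let $\pi:Y\to P=\proj^n_S$ be finite, and put $h=\pi\circ f$. The open set $P'=P\setminus\pi(Y\setminus V)$ is big. Over $P'$, the map $\pi$ is a finite morphism of smooth $S$-schemes of the same relative dimension, so it is flat. There $\pi_*\BB$ is the zero scheme of a section of $\Nm_\pi(\oh(\BB))$, namely the norm of the equation of $\BB$. The divisor $\pi_*\BB$ is the closure of this zero scheme.

It suffices to extend the line bundle $\Nm_\pi(\oh(\BB))$ from $P'$ to $P$. Indeed, the section then extends by Lemma \ref{hartogs}. Its zero scheme is a relative Cartier divisor with no associated point outside $P'$, and so equals $\pi_*\BB$.

For a vector bundle $F$ of rank $e$ on $\pi^{-1}(P')$, we have the standard isomorphism
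$$\det\pi_*F\cong\Nm_\pi(\det F)\otimes(\det\pi_*\oh)^{e}.$$
Perfect complexes on $\pi^{-1}(P')$ are represented by bounded complexes of vector bundles, so the isomorphism holds for them as well. Apply it to $Rf_*\oh_X$, of rank $d$, and to $f_*\oh_D$, of rank 0. Using Lemma \ref{norm} for $h$, we find over $P'$:
\begin{align*}
\Nm_\pi(\lambda)&\cong\det Rh_*\oh_X\otimes(\det R\pi_*\oh_Y)^{-d},\\
\Nm_\pi(\oh(f_*D))&\cong\Nm_h(\oh(-D))^{-1}\cong\Nm_h(L)\otimes\Nm_h(\omega_{X/S})^{-m}.
\end{align*}
Since $X$ and $Y$ are flat over $S$ and $P$ is smooth over $S$, the complexes $Rh_*\oh_X$, $R\pi_*\oh_Y$, and $Rh_*L$ are perfect on all of $P$. Hence $\Nm_\pi(\lambda)$ and $\Nm_h(L)$ extend to $P$. By (\ref{normomega}), so does $\Nm_h(\omega_{X/S})$. On $V$, the bundle $\oh(\BB)$ is $\lambda^{-2}$ or $\lambda^{-2m}(f_*D)$, so its norm extends.

If $Y$ is smooth over $S$, the same argument applies with $P=Y$ and $\pi$ the identity.
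\end{proof}

The construction of the branch morphism is now complete.

\begin{tm}\label{morph}
Let $Y$ be flat and projective over a noetherian scheme $S$, with normal connected geometric fibers of dimension $n$. For every family of stable maps to $Y$ with $n$-dimensional source which satisfies (iii), the divisor (\ref{defB}) is effective, has K-flat closure, and commutes with base change. The closure is a relative Cartier divisor if $Y$ is smooth over $S$.

In particular, for a normal projective variety $Y$ in characteristic 0, the branch divisor defines a morphism
$$\gamma:\Mbar(Y)\to\KDiv(Y)$$
on the stack of all stable maps with source of dimension $\dim Y$ and $\Delta=0$. On a stack of stable maps from pairs satisfying (S2) for a fixed $m$, the divisor $m\br(f)+f_*(m\Delta)$ defines such a morphism.
\end{tm}

The values of $\gamma$ are given by Proposition \ref{points}. By (\ref{normomega}) and Lemma \ref{norm}, the class of $\br(f)$ on a geometric fiber is $f_*K_X-dK_Y$.

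\subsection{Small characteristic}
For a smooth projective curve $Y$, Theorem \ref{morph} gives the morphism (\ref{curves}) whenever $d!$ is invertible on the base. Inseparable stable maps occur in smaller characteristic (compare \cite{AO}). For $Y=\proj^1$, they always prevent an extension.

\begin{pr}
Let $g\geq0$, and let $k$ be algebraically closed of characteristic $p$, with $0<p\leq d$. The branch morphism on the locus of generically \'etale maps does not extend to $\Mbar_g(\proj^1_k,d)$.
\end{pr}

\begin{proof}
Consider the two families of degree $p$ maps $\proj^1\to\proj^1$ given by
$$u_t(x)=x^p+tx,\qquad v_t(x)=\frac{x^p}{1+tx^{p-1}}.$$
Both fix $0$, and $u_0=v_0$. For $t\neq0$, their branch divisors are $(2p-2)[\infty]$ and $(2p-2)[0]$. If $(g,d)\neq(0,p)$, attach to both families at $x=0$ the same 1-pointed stable map of genus $g$ and degree $d-p$, chosen with all components of degree 0 or 1. By Proposition \ref{points}, this adds the same divisor to both branch divisors. We obtain two families in $\Mbar_g(\proj^1_k,d)$ which agree at $t=0$, and on which $\gamma$ takes different constant values for $t\neq0$.
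\end{proof}

\section{\bf Hurwitz forms}\label{hurwitz}

\subsection{The incidence map}
Let $N\geq n$, and let $f:X\to\proj^N_S$ be a family of stable maps with $n$-dimensional source and $\Delta=0$. Put $H=f^*\oh(1)$ and $d=H^n$. We assume $d!$ is invertible on $S$. Let $G$ be the Grassmannian of linear subspaces $\Lambda\subset\proj^N$ of codimension $n$. Consider
$$I=\{(x,\Lambda):f(x)\in\Lambda\}\subset X\times G,\qquad\phi:I\to G_S.$$
When $N=n$, the map $\phi$ is $f$ itself.

\begin{lm}\label{incidence}
The map $\phi$ satisfies (i--iii), with $\dim G$ in place of $n$, and has no rational detached curves.
\end{lm}

\begin{proof}
Let $\Phi\subset\proj^N\times G$ be the incidence variety. The projection $I\to X$ is the pull-back of $\Phi\to\proj^N$, which is smooth with irreducible fibers of dimension $\dim G-n$. Hence $I$ is flat over $S$, and its geometric fibers are reduced, of pure dimension $\dim G$, and Gorenstein in codimension 1. The degree of $\phi$ is $d$, so (iii) holds.

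We may now take $S$ to be a geometric point. Let $Z$ be a detached curve over the generic point of a prime divisor $\Gamma\subset G$. Each irreducible component of $Z$ comes from a component $X_j$ of $X$ whose preimage in $I$ has image $\Gamma$. Thus $\Gamma$ is the set of subspaces meeting $f(X_j)$. As $\Gamma\neq G$, we have $\dim f(X_j)\leq n-1$. The preimage of $f(X_j)$ in $\Phi$ then has dimension at most $\dim G-1$, so it is generically finite over $\Gamma$.

It follows that $Z$ has finite image in the fiber of $\Phi$ over $k_0$. The bundle $\omega_{I/X}$ is pulled back from $\Phi$, so it has degree 0 on $Z$. Since $Z$ is contracted by $f$, (S3) gives
$$\deg\omega_I|_Z=\deg\omega_X|_Z\geq0.$$
By Lemma \ref{adj}, $Z$ is not rational.
\end{proof}

\subsection{The degree}
By Theorem \ref{crit}, $\br(\phi)$ is an effective relative Cartier divisor on $G_S$. We compute its degree on a geometric fiber.

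Let $\mathcal T$ be the rank $n$ bundle on $G$ of linear forms vanishing on $\Lambda$. Then $I$ is the zero scheme of a regular section of $H\boxtimes\mathcal T^\vee$, so $\oh_I$ has a Koszul resolution. The restriction of $\mathcal T$ to a line $\ell\subset G$ is $\oh^{\,n-1}\oplus\oh(-1)$. Let $C\subset X$ be the preimage of a general linear subspace of codimension $n-1$, so that $[\oh_C]=(1-[H^{-1}])^{n-1}$ in K-theory. The class of the Koszul complex on $X\times\ell$ is
$$[\oh_C\boxtimes\oh]-[H^{-1}|_C\boxtimes\oh(-1)].$$
Therefore $\det R\phi_*\oh_I$ has degree $\chi(C,H^{-1})=\chi(\oh_C)-d$ on $\ell$. The curve $C$ lies in the Gorenstein locus of $X$. By adjunction, $\br(\phi)$ has degree
\begin{equation}\label{degree}
r=2d-2\chi(\oh_C)=(n+1)H^n+K_X\cdot H^{n-1}.
\end{equation}

Suppose $X\subset\proj^N$ is a normal complex variety of degree $d\geq2$. The subspaces $\Lambda$ which do not meet $X$ in $d$ reduced points form an irreducible hypersurface of degree $2d-2\chi(\oh_C)$, whose equation is the {\em Hurwitz form} of $X$ \cite[Theorem 1.1]{St}. The divisor $\br(\phi)$ is supported on this hypersurface and has the same degree, so the two coincide. We arrive at the following result.

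\begin{tm}\label{hurform}
Let $N\geq n$. Over $\mathbb Z[1/d!]$, the divisor $\br(\phi)$ defines a morphism
$$\gamma:\Mbar\to|\oh_G(r)|$$
on the stack $\Mbar$ of stable maps to $\proj^N$ with $n$-dimensional source, $\Delta=0$, $H^n=d$, and $r$ as in (\ref{degree}). On normal embedded complex varieties of degree at least 2, it is given by the Hurwitz form.
\end{tm}

For $n=1$, the Hurwitz form is the equation of the dual hypersurface, and Theorem \ref{hurform} extends projective duality over all of $\Mbar_g(\proj^N,d)$. The case $n=N=1$ is the morphism $\Mbar_g(\proj^1,d)\to\proj^{2g-2+2d}$ of \cite{FaP}.

\begin{thebibliography}{SGA6}

\bibitem[AO]{AO} D. Abramovich and F. Oort, {\em Stable maps and Hurwitz schemes in mixed characteristic}, arXiv:math/9808074.

\bibitem[Al]{Al} V. Alexeev, {\em Moduli spaces $M_{g,n}(W)$ for surfaces}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 1--22.

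\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, and M. Raynaud, {\em N\'eron models}, Springer, 1990.

\bibitem[De]{De} P. Deligne, {\em Le d\'eterminant de la cohomologie}, Contemp. Math. {\bf 67} (1987), 93--177.

\bibitem[DR]{DR} R. Dervan and J. Ross, {\em Stable maps in higher dimensions}, Math. Ann. {\bf 374} (2019), 1033--1073.

\bibitem[Duc]{Duc} F. Ducrot, {\em Cube structures and intersection bundles}, J. Pure Appl. Algebra {\bf 195} (2005), 33--73.

\bibitem[Dud]{Dud} B. Dudin, {\em Comments on the ELSV compactification of Hurwitz stacks}, arXiv:1206.1781.

\bibitem[EGA]{EGA} A. Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES {\bf 32} (1967).

\bibitem[FaP]{FaP} B. Fantechi and R. Pandharipande, {\em Stable maps and branch divisors}, Compositio Math. {\bf 130} (2002), 345--364.

\bibitem[GV]{GV} T. Graber and R. Vakil, {\em Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. {\bf 130} (2005), 1--37.

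\bibitem[Ha]{Ha} R. Hartshorne, {\em Residues and duality}, Lecture Notes in Math. {\bf 20}, Springer, 1966.

\bibitem[KM]{KM} F. Knudsen and D. Mumford, {\em The projectivity of the moduli space of stable curves I}, Math. Scand. {\bf 39} (1976), 19--55.

\bibitem[Ko1]{Ko1} J. Koll\'ar, {\em Families of divisors}, arXiv:1910.00937.

\bibitem[Ko2]{Ko2} J. Koll\'ar, {\em Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[Le]{Le} O. Leigh, {\em The moduli space of stable maps with divisible ramification}, arXiv:1812.06933.

\bibitem[Mu]{Mu} D. Mumford, {\em Geometric invariant theory}, Springer, 1965, \S5.3.

\bibitem[SGA6]{SGA6} P. Berthelot, A. Grothendieck, and L. Illusie, {\em Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. {\bf 225}, Springer, 1971.

\bibitem[St]{St} B. Sturmfels, {\em The Hurwitz form of a projective variety}, J. Symbolic Comput. {\bf 79} (2017), 186--196.

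\end{thebibliography}

\end{document}
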